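\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Question}[Definition]{Question}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
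\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\mor}{\mathbf{mor}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Id}{\mathrm{Id}}

\title{Finite Pre-Multitensor Categories and Saturated 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a criterion for the existence of adjoints in a saturated 2-category, that is, one whose finite presheaves are all representable. We deduce that, over any field, the Morita 3-category of finite pre-multitensor categories and finite bimodule categories is equivalent to the 3-category of 2-categories that are saturated on both sides and admit a fiber 2-functor. This answers a problem of D\'ecoppet, Stroi\'nski, and Zorman.
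\end{abstract}

\section*{Introduction}

The module categories over a monoidal category form a 2-category, and one would like to recognize the 2-categories that arise in this way. For multifusion categories over an algebraically closed field of characteristic zero, this was done in \cite{DR}, and the correspondence was promoted in \cite{D1} to an equivalence of 3-categories $\mathbf{Mult}\simeq\mathbf{FSS2C}$. Theorem 3.1.4 of \cite{D2} extends this equivalence to an arbitrary field, but keeps the semisimplicity hypotheses.

Beyond the semisimple case, a natural class of monoidal categories is that of finite pre-multitensor categories, which goes back to \cite{BJS} and is studied in \cite{DS}. These are the finite monoidal categories whose product is right exact and whose projective objects have duals. Examples include finite tensor categories, categories of bimodules over algebras in them, and categories of modules over finite-dimensional commutative algebras. For such a category $\cC$, it is shown in section 8 of \cite{DSZ} that the 2-category $\mor(\cC)$ of algebras and bimodules in $\cC$ is equivalent to the 2-category $\Mod(\cC)$ of all finite module categories. Problem 8.6 of \cite{DSZ} asks for an abstract characterization of these 2-categories. One cannot simply ask that all projective 1-morphisms have adjoints, as the existence of duals for projective objects is not a Morita invariant property (see example \ref{ex:notinvariant}). We give a characterization in which adjoints are not mentioned at all, and use it to remove both semisimplicity and rigidity from the equivalence of \cite{D1}.

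Section \ref{sec:saturated} is concerned with locally finite 2-categories, whose $\Hom$-categories are finite and whose composition is right exact. We call such a 2-category saturated if every presheaf on it with values in finite categories is representable. We show that a 1-morphism in a saturated 2-category has a left adjoint as soon as composing with it is exact. This rests on a result about oplax maps of presheaves, which is proven in appendix \ref{sec:oplax}.

In section \ref{sec:main}, we consider fiber 2-functors, that is, 2-functors to finite categories that are exact and faithful on $\Hom$-categories. The field is arbitrary in both of the following theorems.

\begin{namedthm*}{Theorem \ref{thm:characterization}}
For a locally finite 2-category $\fC$, the following are equivalent:
\begin{enumerate}
\item There is a finite pre-multitensor category $\cC$ such that $\fC\simeq\mor(\cC)$.
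\item Both $\fC$ and $\fC^{op}$ are saturated, and $\fC$ admits a fiber 2-functor.
\item The 2-category $\fC$ is saturated, and $\Hom_{\fC}(X,-)$ is a fiber 2-functor for some object $X$.
\end{enumerate}
\end{namedthm*}

\noindent In conditions 2 and 3, no finiteness assumption is made on the objects of $\fC$, and the existence of a generator is part of the conclusion. Let $\mathbf{Fib2C}$ be the 3-category of these 2-categories, and let $\mathbf{PMult}$ be the 3-category of finite pre-multitensor categories and all finite bimodule categories. They are contained, respectively, in the 3-category $\mathbf{Sat2C}$ of saturated 2-categories with a generator, and in the 3-category $\mathbf{Ost}$ of finite monoidal categories over which every finite right module category comes from an algebra.

\begin{namedthm*}{Theorem \ref{thm:equivalence}}
Taking finite right module categories defines an equivalence of linear 3-categories $\Mod:\mathbf{Ost}\rightarrow\mathbf{Sat2C}$, which restricts to an equivalence $$\mathbf{PMult}\simeq\mathbf{Fib2C}.$$
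\end{namedthm*}

\noindent The formal part of the argument, in sections \ref{sub:modules} and \ref{sub:comparison}, is Morita theory in the spirit of \cite{CKW}, \cite{GS}, and \cite{D1}. What is new is the construction of adjoints, and the characterization that follows from it. We end with examples, and with a question that we have not been able to settle: we do not know whether every saturated 2-category with a generator already belongs to $\mathbf{Fib2C}$.

\section{Saturated 2-Categories}\label{sec:saturated}

We fix a field $\mathds{k}$, over which all categories and functors are linear. Our 2-categories, 2-functors, and 2-natural transformations are weak, and we omit their coherence isomorphisms. The 2-category $\fC^{op}$ is obtained from $\fC$ by reversing the 1-morphisms only. A category is finite if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. We write $\Fin$ for the 2-category of finite categories, right exact functors, and natural transformations. The standard facts about it that we use are collected in lemma \ref{lem:facts}.

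\subsection{Definitions}

\begin{Definition}
An essentially small 2-category is locally finite if its $\Hom$-categories are finite and its composition is right exact in each variable. A 2-functor between locally finite 2-categories is always required to be right exact on $\Hom$-categories. A 1-morphism is projective if it is a projective object of its $\Hom$-category.
\end{Definition}

The 2-category $\Fin$ is locally finite. For the rest of this section, $\fC$ denotes a locally finite 2-category.

\begin{Definition}
A presheaf on $\fC$ is a 2-functor $\Phi:\fC^{op}\rightarrow\Fin$, and a copresheaf is a 2-functor $\Theta:\fC\rightarrow\Fin$. A map of (co)presheaves is a 2-natural transformation.
\end{Definition}

Given $f:Z\rightarrow Y$ and $x$ in $\Phi(Y)$, we write $x\cdot f$ for the resulting object of $\Phi(Z)$. It is right exact in both $x$ and $f$. For copresheaves, we write the action on the left.

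Every finite category $\cA$ has a dual $\cA^{\vee}=\Fin(\cA,\Vect)$. Dualizing the values of a presheaf $\Phi$ gives a copresheaf $\Phi^{\vee}$, with $(f\cdot\lambda)(x)=\lambda(x\cdot f)$. Likewise, the dual of a copresheaf is a presheaf, and these two constructions are mutually inverse. They reverse maps but not modifications, so that an adjunction $F\dashv G$ gives an adjunction $G^{\vee}\dashv F^{\vee}$.

\begin{Definition}
We say that $\fC$ is saturated if every presheaf on $\fC$ is equivalent to $\Hom_{\fC}(-,W)$ for some object $W$.
\end{Definition}

\begin{Remark}
By the Yoneda lemma, this says that the embedding of $\fC$ into its 2-category of presheaves is an equivalence. We borrow the name from the analogous property of triangulated categories introduced in \cite{BK}. In section 8 of \cite{DSZ}, the equivalence $\mor(\cC)\simeq\Mod(\cC)$ is compared with the semisimplicity of an algebra, and saturation is an intrinsic form of that property.
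\end{Remark}

\begin{Definition}\label{def:generator}
An object $X$ of $\fC$ is a generator if, for every object $Y$, there is a 1-morphism $u:X\rightarrow Y$ with a right adjoint $u^R$ such that the counit $u\circ u^R\Rightarrow\Id_Y$ is an epimorphism.
\end{Definition}

If the counit has a section, we obtain a 2-condensation in the sense of \cite{GJF}. Exchanging the roles of $u$ and $u^R$ shows that a generator of $\fC$ is also a generator of $\fC^{op}$.

\begin{Lemma}\label{lem:detect}
Let $X$ be a generator of $\fC$, and let $t$ be a map of presheaves, or of copresheaves. If $t_X$ is an equivalence, then so is $t$.
\end{Lemma}
\begin{proof}
It is enough to treat a map of presheaves $t:\Phi\rightarrow\Psi$. Take $u:X\rightarrow Y$ as in definition \ref{def:generator}. The right exact functor $(-)\cdot u:\Phi(Y)\rightarrow\Phi(X)$ has the left adjoint $(-)\cdot u^R$, so it is exact. The counit of this adjunction is an epimorphism, so it is also faithful. By Beck's theorem, it identifies $\Phi(Y)$ with the category of modules over the monad $(-)\cdot(u^R\circ u)$ on $\Phi(X)$. The same holds for $\Psi$. As $t$ commutes with the action of $u$, of $u^R$, and of their unit and counit, $t_X$ intertwines the two monads, and $t_Y$ is the induced functor between the categories of modules. Hence $t_Y$ is an equivalence.
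\end{proof}

\subsection{Adjoints in a Saturated 2-Category}

We will have to construct adjoints in $\fC^{op}$ before knowing that it is saturated. We therefore work with a property weaker than representability.

\begin{Definition}
A progenerator of a presheaf $\Phi$ is an object $q$ of $\Phi(W)$, for some $W$, such that for every object $Z$:
\begin{enumerate}
\item The object $q\cdot P$ is projective for every projective $P:Z\rightarrow W$;
\item Every object of $\Phi(Z)$ is a quotient of $q\cdot f$ for some $f:Z\rightarrow W$.
\end{enumerate}
\end{Definition}

For instance, $\Id_W$ is a progenerator of $\Hom_{\fC}(-,W)$. Thus, every presheaf on a saturated 2-category has a progenerator. The proof of the next result is given in appendix \ref{sec:oplax}.

\begin{Proposition}\label{prop:leftadjoint}
Suppose that every presheaf on $\fC$ has a progenerator. Then every map of presheaves whose components are exact has a left adjoint in the 2-category of presheaves.
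\end{Proposition}

\begin{Theorem}\label{thm:adjoints}
Suppose that every presheaf on $\fC$ has a progenerator. For a 1-morphism $f:Y\rightarrow Y'$, the following are equivalent:
\begin{enumerate}
\item The 1-morphism $f$ has a left adjoint.
\item The functor $f\circ(-):\Hom_{\fC}(Z,Y)\rightarrow\Hom_{\fC}(Z,Y')$ is exact for every $Z$.
\item The functor $(-)\circ f:\Hom_{\fC}(Y',Z)\rightarrow\Hom_{\fC}(Y,Z)$ preserves projective objects for every $Z$.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $g\dashv f$, then $g\circ(-)\dashv f\circ(-)$ and $(-)\circ f\dashv(-)\circ g$. All four functors are right exact, so the two right adjoints are exact. This gives 2 and 3.

Assume 2. By proposition \ref{prop:leftadjoint}, the map $f\circ(-)$ of representable presheaves has a left adjoint. By the Yoneda lemma, so does $f$.

Assume 3. By lemma \ref{lem:facts}(4), the dual of the map of copresheaves $(-)\circ f$ has exact components. It therefore has a left adjoint by proposition \ref{prop:leftadjoint}. Dualizing again, we find that $(-)\circ f$ has a right adjoint. By the Yoneda lemma, the latter is of the form $(-)\circ g$, and the unit and counit come from 2-morphisms $\Id_{Y'}\Rightarrow f\circ g$ and $g\circ f\Rightarrow\Id_Y$ exhibiting $g\dashv f$.
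\end{proof}

\section{Finite Pre-Multitensor Categories and Saturated 2-Categories}\label{sec:main}

\subsection{2-Categories of Finite Module Categories}\label{sub:modules}

By a finite monoidal category, we mean a finite category $\cC$ with a monoidal product that is right exact in each variable. A module category over $\cC$ is finite if its underlying category is finite and the action is right exact in each variable. We write $\Mod(\cC)$ for the 2-category of finite right module categories, right exact module functors, and module natural transformations, and $\Fun_{\cC}$ for its $\Hom$-categories.

\begin{Definition}[\cite{DS}]
A finite pre-multitensor category is a finite monoidal category in which every projective object has a left and a right dual.
\end{Definition}

Let $A$ be an algebra in a finite monoidal category $\cC$. We write ${}_A\cN$ for the category of left $A$-modules in a finite left module category $\cN$, and $\cM_A$ for the category of right $A$-modules in a finite right module category $\cM$. Both are finite by lemma \ref{lem:facts}(3).

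The objects of $\mor(\cC)$ are the algebras in $\cC$, its 1-morphisms $A\rightarrow B$ are the $(B,A)$-bimodules, and its 2-morphisms are the bimodule maps. It is locally finite. The unit algebra $\mathds{1}$ is a generator, because the multiplication $A\otimes A\rightarrow A$ is an epimorphism. Moreover, $\mor(\cC)^{op}\simeq\mor(\cC^{rev})$, where $\cC^{rev}$ has the opposite monoidal product. The following form of the Eilenberg--Watts theorem is well known.

\begin{Lemma}\label{lem:EW}
There are equivalences $\Fun_{\cC}({}_A\cC,\cM)\simeq\cM_A$ and ${}_A\cC\boxtimes_{\cC}\cN\simeq{}_A\cN$.
\end{Lemma}
\begin{proof}
The first equivalence sends $F$ to $F(A)$, and its inverse sends $m$ to $m\otimes_A(-)$. These are inverse because every left $A$-module $x$ is the coequalizer of $A\otimes A\otimes x\rightrightarrows A\otimes x$. This argument only needs $\cM$ to be finitely cocomplete. Hence, for a finitely cocomplete category $\mathcal{E}$, the balanced functors ${}_A\cC\times\cN\rightarrow\mathcal{E}$ that are right exact in each variable correspond to right $A$-modules in the category of right exact functors $\cN\rightarrow\mathcal{E}$. Using the same coequalizers, these correspond to right exact functors ${}_A\cN\rightarrow\mathcal{E}$.
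\end{proof}

In particular, $A\mapsto{}_A\cC$ defines a fully faithful 2-functor $\mor(\cC)\rightarrow\Mod(\cC)$.

\begin{Definition}
A finite monoidal category $\cC$ has the Ostrik property if $\mor(\cC)\rightarrow\Mod(\cC)$ is an equivalence, that is, if every finite right module category is of the form ${}_A\cC$.
\end{Definition}

The name refers to \cite{Os}. The property holds for finite tensor categories (see \cite{EGNO} and \cite{DSPS2}), and more generally we have the next result, for which see section 8 of \cite{DSZ}. We recall its proof, which is valid over any field.

\begin{Proposition}\label{prop:Ostrik}
Every finite pre-multitensor category $\cC$ has the Ostrik property.
\end{Proposition}
\begin{proof}
Let $q$ be a projective generator of a finite right module category $\cM$, and let $G$ be the right adjoint of $q\cdot(-):\cC\rightarrow\cM$. If $P$ is projective, then $(-)\cdot P$ has a right exact right adjoint, given by a dual of $P$, so $q\cdot P$ is projective. Thus $G$ is exact. It is faithful because $\Hom_{\cC}(\mathds{1},G(m))\cong\Hom_{\cM}(q,m)$. The canonical map $G(m)\otimes c\rightarrow G(m\cdot c)$ is invertible when $c$ has duals, hence when $c$ is projective, and hence for all $c$ by right exactness. So $G$ is a module functor, and Beck's theorem gives $\cM\simeq{}_A\cC$ with $A=G(q)$.
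\end{proof}

\begin{Proposition}\label{prop:saturated}
If $\cC$ has the Ostrik property, then $\Mod(\cC)$ is saturated. Conversely, let $\fC$ be a saturated 2-category with a generator $X$, and put $\cC=\End_{\fC}(X)$. Then $\cC$ has the Ostrik property, and $\Hom_{\fC}(X,-):\fC\rightarrow\Mod(\cC)$ is an equivalence.
\end{Proposition}
\begin{proof}
Suppose that $\cC$ has the Ostrik property, so that $\Mod(\cC)$ is locally finite with generator $\cC$. Let $\Phi$ be a presheaf on it. Then $\Phi(\cC)$ is a finite right $\cC$-module category. Identifying $\cM$ with $\Fun_{\cC}(\cC,\cM)$, we get a map of presheaves
$$\Phi(\cM)\rightarrow\Fun_{\cC}(\cM,\Phi(\cC)),\qquad x\mapsto x\cdot(-).$$
It is an equivalence at $\cM=\cC$, so $\Phi$ is representable by lemma \ref{lem:detect}.

For the converse, take $u:X\rightarrow Y$ as in definition \ref{def:generator}. As in the proof of lemma \ref{lem:detect}, the module functor $u^R\circ(-)$ is monadic, so that $\Hom_{\fC}(X,Y)\simeq{}_A\cC$ with $A=u^R\circ u$. By lemma \ref{lem:EW}, it follows that, for every finite right module category $\cM$, the formula
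$$\Phi_{\cM}(Y)=\Fun_{\cC}(\Hom_{\fC}(X,Y),\cM)$$
defines a presheaf on $\fC$. For $\cM=\Hom_{\fC}(X,Y')$, the canonical map $\Hom_{\fC}(-,Y')\rightarrow\Phi_{\cM}$ is an equivalence at $X$, and so everywhere by lemma \ref{lem:detect}. This shows that $\Hom_{\fC}(X,-)$ is fully faithful. For an arbitrary $\cM$, let $W$ represent $\Phi_{\cM}$. Then $\Hom_{\fC}(X,W)\simeq\Phi_{\cM}(X)\simeq\cM$ as module categories. So $\Hom_{\fC}(X,-)$ is essentially surjective, and $\cM$ is of the form ${}_A\cC$.
\end{proof}

\subsection{Fiber 2-Functors}

\begin{Definition}
A fiber 2-functor on a locally finite 2-category $\fC$ is a 2-functor $\fC\rightarrow\Fin$ that is exact and faithful on every $\Hom$-category.
\end{Definition}

\begin{Lemma}\label{lem:fiber}
Let $\cC$ be a finite monoidal category, and let $\cN$ be a finite left module category such that the action $\cC\rightarrow\Fin(\cN,\cN)$ is exact and faithful. Then $A\mapsto{}_A\cN$ is a fiber 2-functor on $\mor(\cC)$. In particular, if $(-)\otimes P$ is exact for every projective $P$, then $\Hom_{\mor(\cC)}(\mathds{1},-)$ is a fiber 2-functor.
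\end{Lemma}
\begin{proof}
A $(B,A)$-bimodule $f$ is sent to $f\otimes_A(-):{}_A\cN\rightarrow{}_B\cN$. If $n$ is a projective generator of $\cN$, then $A\cdot n$ is a projective generator of ${}_A\cN$, and $f\otimes_A(A\cdot n)\cong f\cdot n$. By lemma \ref{lem:facts}(2) and our hypothesis, $f\mapsto f\cdot n$ is exact and faithful. A second use of lemma \ref{lem:facts}(2) gives the first claim. The second claim is the case $\cN=\cC$.
\end{proof}

We now come to the main step, in which theorem \ref{thm:adjoints} is applied once to $\fC^{op}$ and once to $\fC$.

\begin{Proposition}\label{prop:main}
Let $\fC$ be a saturated 2-category, and let $X$ be an object such that $\Hom_{\fC}(X,-)$ is a fiber 2-functor. Then $X$ is a generator, and $\End_{\fC}(X)$ is a finite pre-multitensor category.
\end{Proposition}
\begin{proof}
By lemma \ref{lem:facts}(2), the functor
\begin{equation}\label{eq:precomposition}
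(-)\circ p:\Hom_{\fC}(Y,Z)\rightarrow\Hom_{\fC}(X,Z)
\end{equation}
is exact for every projective $p:X\rightarrow Y$, and it is faithful when $p$ is a projective generator of $\Hom_{\fC}(X,Y)$.

Firstly, we show that every copresheaf $\Theta$ has a progenerator. The presheaf $\Theta^{\vee}$ is represented by some object $W$, so we may assume that $\Theta(Y)=\Hom_{\fC}(Y,W)^{\vee}$. Choose an exact faithful functor $\lambda:\Hom_{\fC}(X,W)\rightarrow\Vect$, and view it as an object of $\Theta(X)$. For a projective $p:X\rightarrow Y$, the object $p\cdot\lambda$ of $\Theta(Y)$ is the exact functor $\lambda((-)\circ p)$, so it is projective by lemma \ref{lem:facts}(4). If $p$ is a projective generator, then this functor is also faithful, so it is a projective generator of $\Theta(Y)$. Every object of $\Theta(Y)$ is then a quotient of $p^{\oplus n}\cdot\lambda$ for some $n$. Thus $\lambda$ is a progenerator.

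Secondly, we may now apply theorem \ref{thm:adjoints} to $\fC^{op}$. As the functors (\ref{eq:precomposition}) are exact, every projective $p:X\rightarrow Y$ has a left adjoint in $\fC^{op}$, that is, a right adjoint $p^R$ in $\fC$. Take $p$ to be a projective generator, and let $\epsilon:p\circ p^R\Rightarrow\Id_Y$ be the counit. The triangle identity shows that $\epsilon\circ p$ is a split epimorphism. Since $(-)\circ p$ is faithful, $\epsilon$ is an epimorphism. Hence $X$ is a generator.

Thirdly, let $P:X\rightarrow X$ be projective. We have just seen that it has a right adjoint. For every projective $p:X\rightarrow Y$, the functor $p\circ(-)$ has the exact right adjoint $p^R\circ(-)$, so $p\circ P$ is projective. In other words, $(-)\circ P$ preserves the projective objects of $\Hom_{\fC}(X,Y)$ for every $Y$. As $\fC$ is saturated, theorem \ref{thm:adjoints} applies to it, and $P$ has a left adjoint. Thus $P$ has both duals in $\End_{\fC}(X)$.
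\end{proof}

\begin{Theorem}\label{thm:characterization}
For a locally finite 2-category $\fC$, the following are equivalent:
\begin{enumerate}
\item There is a finite pre-multitensor category $\cC$ such that $\fC\simeq\mor(\cC)$.
\item Both $\fC$ and $\fC^{op}$ are saturated, and $\fC$ admits a fiber 2-functor.
\item The 2-category $\fC$ is saturated, and $\Hom_{\fC}(X,-)$ is a fiber 2-functor for some object $X$.
\end{enumerate}
For any $X$ as in 3, one can take $\cC=\End_{\fC}(X)$ in 1.
\end{Theorem}
\begin{proof}
Assume 1. Both $\cC$ and $\cC^{rev}$ are finite pre-multitensor categories, so $\mor(\cC)$ and $\mor(\cC)^{op}\simeq\mor(\cC^{rev})$ are saturated by propositions \ref{prop:Ostrik} and \ref{prop:saturated}. If $P$ is projective, then $(-)\otimes P$ has a left adjoint, so it is exact. Lemma \ref{lem:fiber} then provides a fiber 2-functor, and 2 holds.

Assume 2. A fiber 2-functor is a presheaf on $\fC^{op}$, so it is of the form $\Hom_{\fC}(X,-)$, and 3 holds.

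Assume 3. By proposition \ref{prop:main}, $X$ is a generator and $\cC=\End_{\fC}(X)$ is a finite pre-multitensor category. Proposition \ref{prop:saturated} gives $\fC\simeq\Mod(\cC)\simeq\mor(\cC)$.
\end{proof}

\subsection{A Comparison of 3-Categories}\label{sub:comparison}

Finitely cocomplete monoidal categories, bimodule categories, right exact bimodule functors, and bimodule natural transformations form a 3-category, whose composition is the relative tensor product (see section 8 of \cite{JFS}). If $\cD$ has the Ostrik property, then lemma \ref{lem:EW} shows that the relative tensor product over $\cD$ of two finite module categories is finite. Consequently, the finite monoidal categories with the Ostrik property and the finite bimodule categories form a sub-3-category, which we call $\mathbf{Ost}$. We write $\mathbf{Bimod}(\cC,\cD)$ for its $\Hom$-2-categories, and $\mathbf{PMult}$ for the full sub-3-category on the finite pre-multitensor categories. The 3-categories of finite tensor categories of \cite{DSPS1} and of finite pre-tensor categories of \cite{DS} are full in $\mathbf{PMult}$.

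On the other side, let $\mathbf{Sat2C}$ be the 3-category of saturated 2-categories that have a generator, 2-functors, 2-natural transformations, and modifications. We write $\mathbf{Fun}$ for its $\Hom$-2-categories, and more generally for 2-categories of 2-functors between locally finite 2-categories. Let $\mathbf{Fib2C}$ be the full sub-3-category on the 2-categories that satisfy the conditions of theorem \ref{thm:characterization}.

\begin{Proposition}\label{prop:local}
Let $\cC$ and $\cD$ have the Ostrik property, and let $\mathfrak{S}$ be a full sub-2-category of $\Mod(\cC)$ containing $\cC$. Then
$$\mathbf{Bimod}(\cC,\cD)\rightarrow\mathbf{Fun}(\mathfrak{S},\Mod(\cD)),\qquad\cN\mapsto(-)\boxtimes_{\cC}\cN$$
is an equivalence of 2-categories.
\end{Proposition}
\begin{proof}
By lemma \ref{lem:EW}, $(-)\boxtimes_{\cC}\cN$ sends ${}_A\cC$ to ${}_A\cN$ and a bimodule $f$ to $f\otimes_A(-)$. It is therefore right exact on $\Hom$-categories, as required.

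In the other direction, a 2-functor $F:\mathfrak{S}\rightarrow\Mod(\cD)$ gives a finite $(\cC,\cD)$-bimodule category $F(\cC)$, on which $\cC\simeq\Fun_{\cC}(\cC,\cC)$ acts through $F$. Evaluation at $\cC$ also sends 2-natural transformations to bimodule functors, and modifications to bimodule natural transformations. We claim that this 2-functor is an inverse. One composite is equivalent to the identity because $\cC\boxtimes_{\cC}\cN\simeq\cN$ naturally in $\cN$.

For the other composite, let $\cM$ be in $\mathfrak{S}$. The functor
$$\cM\times F(\cC)\rightarrow F(\cM),\qquad(m,n)\mapsto F(m\cdot(-))(n)$$
is right exact in each variable, $\cC$-balanced, and compatible with the action of $\cD$. It is 2-natural in both $\cM$ and $F$. By the universal property of the relative tensor product, it induces $\cD$-module functors $\cM\boxtimes_{\cC}F(\cC)\rightarrow F(\cM)$ that are 2-natural in both $\cM$ and $F$. For $\cM=\cC$, this is the canonical equivalence. As $\cC$ is a generator of $\mathfrak{S}$, lemma \ref{lem:detect}, applied to the underlying copresheaves, shows that it is an equivalence for every $\cM$.
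\end{proof}

\begin{Theorem}\label{thm:equivalence}
Taking finite right module categories defines an equivalence of linear 3-categories $\Mod:\mathbf{Ost}\rightarrow\mathbf{Sat2C}$, which restricts to an equivalence $$\mathbf{PMult}\simeq\mathbf{Fib2C}.$$
\end{Theorem}
\begin{proof}
As in \cite{D1}, we define $\Mod$ to be the 3-functor $\Hom_{\mathbf{Ost}}(\Vect,-)$. By proposition \ref{prop:saturated}, it takes values in $\mathbf{Sat2C}$ and is essentially surjective. By proposition \ref{prop:local} with $\mathfrak{S}=\Mod(\cC)$, it is an equivalence on $\Hom$-2-categories. It is therefore an equivalence of 3-categories in the sense of \cite{GPS}. By theorem \ref{thm:characterization} and proposition \ref{prop:Ostrik}, the essential image of $\mathbf{PMult}$ is $\mathbf{Fib2C}$.
\end{proof}

\begin{Remark}
Let $\mathds{k}$ be algebraically closed of characteristic zero. Then $\mathbf{Mult}$ is the sub-3-category of $\mathbf{PMult}$ given by the multifusion categories and the semisimple bimodule categories. In proposition \ref{prop:local}, take $\mathfrak{S}$ to consist of the semisimple module categories over a multifusion category $\cC$. Every linear 2-functor out of $\mathfrak{S}$ is right exact on $\Hom$-categories. For a multifusion category $\cD$, the 2-functor $(-)\boxtimes_{\cC}\cN$ takes semisimple values on $\mathfrak{S}$ exactly when $\cN$ is semisimple. Together with theorem 1.4.9 of \cite{DR}, which gives essential surjectivity, this recovers the equivalence $\mathbf{Mult}\simeq\mathbf{FSS2C}$.
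\end{Remark}

\subsection{Morita Classes of Finite Pre-Multitensor Categories}

We now translate theorem \ref{thm:characterization} into the language of monoidal categories.

\begin{Corollary}\label{cor:monoidal}
Let $\cC$ be a finite monoidal category.
\begin{enumerate}
\item It is a finite pre-multitensor category if and only if it has the Ostrik property and $(-)\otimes P$ is exact for every projective $P$.
\item There is a finite pre-multitensor category $\cD$ with $\mor(\cC)\simeq\mor(\cD)$ if and only if $\cC$ and $\cC^{rev}$ have the Ostrik property, and $\cC$ admits an exact faithful monoidal functor to the category of finite-dimensional bimodules over a finite-dimensional algebra.
\end{enumerate}
\end{Corollary}
\begin{proof}
By proposition \ref{prop:saturated}, $\cC$ has the Ostrik property if and only if $\mor(\cC)$ is saturated. In 1, we have already seen that the conditions are necessary. They are sufficient by lemma \ref{lem:fiber} and proposition \ref{prop:main}, applied to $X=\mathds{1}$.

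In 2, the categories of bimodules in question are the monoidal categories $\Fin(\cN,\cN)$. A fiber 2-functor on $\mor(\cC)$ restricts to an exact faithful monoidal functor $\cC\rightarrow\Fin(\cN,\cN)$, and every such functor extends to a fiber 2-functor by lemma \ref{lem:fiber}. So 2 is the equivalence of the first two conditions of theorem \ref{thm:characterization}.
\end{proof}

\begin{Example}\label{ex:notinvariant}
Let $R=\mathds{k}[t]/(t^2)$, and let $\cD$ be the finite pre-multitensor category of finite-dimensional $R$-modules. The element $t$ acts on all the 1-morphisms of $\mor(\cD)$, compatibly with composition. If $X$ is a generator, then $\Id_R$ is a quotient of a 1-morphism that factors through $X$, so $t$ is a non-zero nilpotent endomorphism of $\Id_X$. By theorem 4.3.1 of \cite{EGNO}, whose proof works over any field, $\End(X)$ is not rigid. Thus $\mor(\cD)$ is an object of $\mathbf{Fib2C}$ that does not come from any finite multitensor category.

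Now take the generator $X=R\times\mathds{k}$. By proposition \ref{prop:saturated}, $\cC=\End(X)$ has the Ostrik property and $\mor(\cC)\simeq\mor(\cD)$. The $(R,\mathds{k})$-bimodule $P=\mathds{k}$ is a projective object of $\cC$. On the direct summand $\End(R)=\cD$ of $\cC$, the functor $(-)\otimes P$ is $(-)\otimes_R\mathds{k}$, which is not exact. So $\cC$ is not a finite pre-multitensor category. In particular, the exactness condition in the first part of corollary \ref{cor:monoidal} cannot be dropped.
\end{Example}

\begin{Example}
Let $\cC$ be the semisimple monoidal category with two simple objects $\mathds{1}$ and $x$, whose endomorphism algebras are $\mathds{k}$, and with $x\otimes x=0$. By lemma \ref{lem:fiber}, $\mor(\cC)$ has a fiber 2-functor. The object $x$ has no dual, because $x\otimes y\otimes x=0$ for every $y$. By corollary \ref{cor:monoidal}, $\mor(\cC)$ is not saturated. So saturation cannot be dropped from theorem \ref{thm:characterization}, even in the presence of a generator.
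\end{Example}

We have no such example for the other hypothesis of theorem \ref{thm:characterization}, nor a proof that it is redundant.

\begin{Question}
Does every saturated 2-category with a generator belong to $\mathbf{Fib2C}$? Equivalently, is the inclusion $\mathbf{PMult}\hookrightarrow\mathbf{Ost}$ an equivalence?
\end{Question}

\appendix

\section{Finite Categories and Oplax Maps}

\subsection{Finite 1-Categories}

\begin{Lemma}\label{lem:facts}
Let $\cA$ and $\cB$ be finite categories.
\begin{enumerate}
\item A left exact functor $\cA\rightarrow\cB$ has a left adjoint. A right exact functor has a right adjoint, and it preserves projective objects if and only if this adjoint is exact.
\item The category $\Fin(\cA,\cB)$ is finite, and its cokernels are computed objectwise. Evaluation at a projective object of $\cA$ is exact, and evaluation at a projective generator is exact and faithful.
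\item The category of modules over a right exact monad on $\cA$ is finite, and the forgetful functor is exact. The free module on a projective generator is a projective generator.
\item The 2-functor $(-)^{\vee}:\Fin^{op}\rightarrow\Fin$ is an equivalence, with $\cA^{\vee\vee}\simeq\cA$. The projective objects of $\cA^{\vee}$ are the exact functors, and its projective generators are the exact faithful functors. A right exact functor $F$ preserves projective objects if and only if $F^{\vee}$ is exact.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $\cA$ and $\cB$ as the categories of left modules over finite-dimensional algebras $S$ and $T$. Right exact functors are given by tensoring with $(T,S)$-bimodules, and evaluation at $S$ is the forgetful functor to $T$-modules. This gives 2 and the claims about right exact functors in 1. The claim about left exact functors follows by passing to opposite categories. A right exact monad on $\cA$ is given by a finite-dimensional algebra under $S$, which gives 3. Finally, $\cA^{\vee}$ is the category of right $S$-modules, and $F^{\vee}$ is given by the same bimodule as $F$. As finite-dimensional flat modules are projective, 4 follows.
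\end{proof}

\subsection{Oplax Maps of Presheaves}\label{sec:oplax}

Let $\fC$ be a locally finite 2-category. An adjoint of a map of presheaves is in general only compatible with the action up to a non-invertible morphism.

\begin{Definition}
An oplax map of presheaves $F:\Phi\rightarrow\Psi$ consists of right exact functors $F:\Phi(Y)\rightarrow\Psi(Y)$ and of morphisms $\sigma_{x,f}:F(x\cdot f)\rightarrow F(x)\cdot f$, natural in $x$ and $f$, such that $\sigma_{x,\Id}$ is the identity and
\begin{equation}\label{eq:cocycle}
\sigma_{x,f\circ g}=(\sigma_{x,f}\cdot g)\circ\sigma_{x\cdot f,g}.
\end{equation}
It is strong if every $\sigma_{x,f}$ is invertible.
\end{Definition}

Over a finite pre-multitensor category, right exact oplax module functors are known to be strong (see lemma 4.2 of \cite{BJS} and section 2.3 of \cite{DS}, and see \cite{SZ} for the role of lax module functors in reconstruction). The argument there uses the duals of projective objects. We need the same conclusion in order to produce these duals, and we obtain it from a comma construction.

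\begin{Proposition}\label{prop:strong}
If every presheaf on $\fC$ has a progenerator, then every oplax map of presheaves $F:\Phi\rightarrow\Psi$ is strong.
\end{Proposition}
\begin{proof}
Firstly, we show that there are an object $W$ of $\fC$ and an object $a$ of $\Phi(W)$ with the following two properties:
\begin{enumerate}
\item[(i)] For every $Z$, each object of $\Phi(Z)$ is a quotient of $a\cdot f$ for some $f:Z\rightarrow W$.
\item[(ii)] For every projective $P:Z\rightarrow W$, the morphism $\sigma_{a,P}$ is a monomorphism.
\end{enumerate}
Let $\Gamma(Z)$ be the category of triples $(x,y,\phi)$ with $x$ in $\Phi(Z)$, $y$ in $\Psi(Z)$, and $\phi:F(x)\rightarrow y$. It is the category of modules over the right exact monad $(x,y)\mapsto(x,y\oplus F(x))$. So it is finite, and its kernels and cokernels are computed componentwise. By (\ref{eq:cocycle}), the formula
$$(x,y,\phi)\cdot f=(x\cdot f,\ y\cdot f,\ (\phi\cdot f)\circ\sigma_{x,f})$$
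makes $\Gamma$ a presheaf. Every triple $(x,y,\phi)$ is a quotient of the free module on $(x,y)$, whose third component is the inclusion $F(x)\rightarrow y\oplus F(x)$. A projective triple is a retract of this free module, so its third component is a monomorphism.

Let $q=(a,b,\phi)$ in $\Gamma(W)$ be a progenerator. Every triple $(x,0,0)$ is a quotient of some $q\cdot f$, which gives (i). If $P$ is projective, then so is $q\cdot P$. Hence $(\phi\cdot P)\circ\sigma_{a,P}$ is a monomorphism, which gives (ii).

Secondly, we show that an oplax map is strong if all the $\sigma_{x,f}$ are epimorphisms. Choose $a$ as above. By (ii), $\sigma_{a,P}$ is invertible for projective $P$. The source and target of $\sigma_{a,f}$ are right exact in $f$, so taking a projective presentation shows that $\sigma_{a,f}$ is invertible for every $f$. By (\ref{eq:cocycle}), $\sigma_{a\cdot f,g}$ is then invertible for all $f$ and $g$. By (i), every $x$ has a presentation $a\cdot f_1\rightarrow a\cdot f_0\rightarrow x\rightarrow0$. The source and target of $\sigma_{x,g}$ are right exact in $x$, so $\sigma_{x,g}$ is invertible.

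Thirdly, we show that the $\sigma_{x,f}$ are always epimorphisms. Fix $x$ in $\Phi(Y)$, and, for $f:Z\rightarrow Y$, put
$$T(f)=\mathrm{coker}\big(\sigma_{x,f}:F(x\cdot f)\rightarrow F(x)\cdot f\big).$$
This is right exact in $f$. The objects $T(f\circ g)$ and $T(f)\cdot g$ are the quotients of $F(x)\cdot(f\circ g)$ by the images of $\sigma_{x,f\circ g}$ and of $\sigma_{x,f}\cdot g$, respectively. By (\ref{eq:cocycle}), the first image is contained in the second. So the identity of $F(x)\cdot(f\circ g)$ induces an epimorphism
$$\tau_{f,g}:T(f\circ g)\rightarrow T(f)\cdot g.$$
Being induced by identities, these morphisms are natural and satisfy the axioms of an oplax map $T:\Hom_{\fC}(-,Y)\rightarrow\Psi$. By the second step, applied to $T$, they are invertible. Therefore $T(f)\cong T(\Id_Y)\cdot f=0$, that is, $\sigma_{x,f}$ is an epimorphism. Applying the second step to $F$ finishes the proof.
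\end{proof}

\begin{proof}[Proof of proposition \ref{prop:leftadjoint}]
Let $K:\Psi\rightarrow\Phi$ be a map of presheaves with exact components. By lemma \ref{lem:facts}(1), each component has a left adjoint $F$, which is right exact. By doctrinal adjunction \cite{Ke}, the composites
$$F(x\cdot f)\rightarrow F(KF(x)\cdot f)\cong FK(F(x)\cdot f)\rightarrow F(x)\cdot f$$
make $F$ an oplax map, with which the units and counits are compatible. By proposition \ref{prop:strong}, $F$ is strong. So $F$ is a map of presheaves, the units and counits are modifications, and $F\dashv K$.
\end{proof}

\end{document}
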